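# A weighted shift proof that $E_n$-regularity implies $E_{n-1}$-regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tabuada proved that $E_n^b$-regularity implies $E_{n-1}^b$-regularity for every continuous localizing invariant $E$ of dg categories and every compact object $b$. We give a short proof from a $2\times 2$ matrix identity and a pair of shift operators. It uses no schemes, no descent and no fundamental theorem. It also shows that the continuity and compactness hypotheses are unnecessary.

## 1. Introduction

Fix a commutative ring $k$. Algebras and dg categories are over $k$, dg categories are small, and $\otimes$ is the ordinary tensor product over $k$. An algebra is regarded as a dg category with one object. We write $\mathcal A[t_1,\dots,t_m]=\mathcal A\otimes k[t_1,\dots,t_m]$.

A sequence of dg categories $\mathcal A\to\mathcal B\to\mathcal C$ is *short exact* if it identifies the derived category $D(\mathcal A)$ with a thick subcategory of $D(\mathcal B)$, and $D(\mathcal C)$ with the Verdier quotient [Ke, §4.6]. A *localizing invariant* is a functor $E$ from dg categories to a triangulated category $\mathcal T$ that inverts Morita equivalences and sends short exact sequences to distinguished triangles.

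For $b\in\mathcal T$ and $n\in\mathbb Z$, put
$$E_n^b(\mathcal A)=\operatorname{Hom}_{\mathcal T}(\Sigma^n b,E(\mathcal A)).$$
The dg category $\mathcal A$ is *$E_n^b$-regular* if the canonical map $E_n^b(\mathcal A)\to E_n^b(\mathcal A[t_1,\dots,t_m])$ is bijective for every $m\ge1$.

**Theorem 1.** *Let $E$ be a localizing invariant with values in $\mathcal T$, let $b$ be any object of $\mathcal T$, and let $n\in\mathbb Z$. Every $E_n^b$-regular dg category is $E_{n-1}^b$-regular.*

### Previous results

For the $K$-theory of rings, this is due to Vorst [Vo, Cor. 2.1] when $n\geq1$, and to Dayton and Weibel [DW, Cor. 4.4] when $n\le0$. The most general earlier result I know is the main theorem of Tabuada [Ta, Thm. 1.4]. It is the case of Theorem 1 in which $E$ comes from a functor to a stable model category that preserves filtered homotopy colimits, and $b$ is compact.

The shortest earlier argument I know is Vorst's. It is presented in [We, V.8.5–8.6] and followed in [Ta] and in the relative version [Sa]. Write $NE_n^b(\mathcal A)$ for the kernel of evaluation at zero, $E_n^b(\mathcal A[t])\to E_n^b(\mathcal A)$. The argument has two inputs.

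1. The fundamental theorem, which makes $NE^b_{n-1}(\mathcal A)$ a quotient of $NE^b_n(\mathcal A[x^{\pm1}])$. In [Ta] it is derived from Thomason–Trobaugh localization and excision, Drinfeld's theorem on tensoring exact sequences, and the structure of perfect complexes on $\mathbb P^1$.
2. A formula for $NE^b_n(\mathcal A[x^{\pm1}])$ as a colimit of copies of $NE^b_n(\mathcal A[x])$. In [Ta] it requires continuity, compactness, and a second excision argument, based on Keller's localization theorem for rings of fractions.

For commutative $\mathbb Q$-algebras there is a different proof, using cdh descent, by Cortiñas, Haesemeyer, Walker and Weibel [CHWW, Thm. 0.1]. They decompose $N^2K_n$ into copies of $NK_n$ and $NK_{n-1}$. Davis [Da] conjectured such a decomposition for all rings.

### What is new

Our proof needs neither input 1 nor input 2. We lift the commuting variables of $k[x,y]$ to operators $X,Y$ whose commutator is $t$ times a rank-one projection. The theorem then follows because a localizing invariant cannot distinguish $XY$ from $YX$.

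The same calculation proves a stronger statement, that $\Sigma NE(\mathcal A)$ is a direct summand of $N^2E(\mathcal A)$ in $\mathcal T$ (Theorem 4). To my knowledge, the proof, the removal of continuity and compactness, and this splitting for general $E$ are new.

The ingredients are classical. Our algebra is a weighted variant of the Jacobson–Toeplitz algebra [Ja]. The unweighted algebra is used, following Cuntz, to prove the fundamental theorem for homotopy $K$-theory; see [Co, §5.3]. The matrix identity is the usual one behind $\det(1-rs)=\det(1-sr)$, read here in the spirit of the $K$-theory of endomorphisms [Al].

Section 2 proves the two standard lemmas that we need. The proof of Theorem 1 is in Section 3.

## 2. Two standard lemmas

We take only the following basic facts about derived categories for granted; see [Ke, §3].

- The representable modules generate $D(\mathcal B)$ as a localizing subcategory.
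- A dg functor $q$ induces an adjunction between derived extension of scalars $q^*$ and restriction $q_*$. Both are exact and preserve direct sums.
- If $q$ is fully faithful, so is $q^*$.

Fix a localizing invariant $E$ and a dg category $\mathcal A$. For an algebra $R$, put
$$F(R)=E(\mathcal A\otimes R).$$
An *$S$-$R$-bimodule* will always be $k$-central, and finitely generated projective as a right $R$-module.

Let $\operatorname{proj}R$ be a small model of the category of finitely generated projective right $R$-modules. The inclusion $\mathcal A\otimes R\to\mathcal A\otimes\operatorname{proj}R$ is a Morita equivalence, since it only adjoins summands of finite sums. An $S$-$R$-bimodule $M$ therefore induces, through the functor $-\otimes_SM$, a morphism
$$[M]\colon F(S)\longrightarrow F(R).$$

Isomorphic dg functors $\mathcal B\to\mathcal C$ have the same image under $E$. Indeed, let $J$ be the $k$-linearization of the groupoid with two uniquely isomorphic objects. The two functors are the restrictions of one functor $\mathcal B\otimes J\to\mathcal C$ along two sections of the Morita equivalence $\mathcal B\otimes J\to\mathcal B$.

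Hence $[M]$ depends only on the isomorphism class of $M$, and $[N]\circ[M]=[M\otimes_RN]$. For an algebra homomorphism $\varphi\colon S\to R$, we have $F(\varphi)=[R]$, with $S$ acting through $\varphi$.

The first lemma is a special case of localization at a stratifying ideal; compare [CPS].

**Lemma 2.** *Let $e\in R$ be an idempotent and let $I=ReR$. Suppose that $I$ is a direct summand of $R$ as a $k$-module, and a direct sum of copies of $eR$ as a right $R$-module. Then there is a distinguished triangle*
$$F(eRe)\xrightarrow{[eR]}F(R)\longrightarrow F(R/I)\longrightarrow\Sigma F(eRe).$$

*Proof.* For $a\in\mathcal A$ and a right $R$-module $M$, let $M_a$ be the dg $\mathcal A\otimes R$-module $\mathcal A(-,a)\otimes M$. The $R_a$ are the representable modules. Since $\operatorname{End}_R(eR)=eRe$, the dg functor $\mathcal A\otimes eRe\to\mathcal A\otimes\operatorname{proj}R$ given by $eR$ is fully faithful. It identifies $D(\mathcal A\otimes eRe)$ with the localizing subcategory $\mathcal L\subset D(\mathcal A\otimes R)$ generated by the $(eR)_a$.

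Let $q\colon\mathcal A\otimes R\to\mathcal A\otimes R/I$ be the projection. Since $e\in I$, the functor $q^*$ kills $\mathcal L$. The unit $R_a\to q_*q^*R_a$ is the surjection $R_a\to(R/I)_a$. Its kernel is $I_a$ by the first hypothesis, and $I_a\in\mathcal L$ by the second. As the $R_a$ generate, the cone of the unit lies in $\mathcal L$ at every object.

In particular $q^*$ inverts the unit. By the triangle identity, the counit is invertible on the generators $q^*R_a$, and hence everywhere. Thus $q^*$ and $q_*$ induce inverse equivalences between $D(\mathcal A\otimes R)/\mathcal L$ and $D(\mathcal A\otimes R/I)$. Apply $E$ to the resulting short exact sequence. ∎

For the zero algebra, the first two maps of this triangle are identities and compose to zero. So $F(0)=0$, and every zero bimodule induces the zero morphism.

The second lemma is the additivity theorem, with its usual proof by triangular matrices.

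**Lemma 3.** *If $0\to M'\to M\to M''\to0$ is an exact sequence of $S$-$R$-bimodules, then $[M]=[M']+[M'']$.*

*Proof.* The three actions of $S$ factor through the algebra
$$T=\{f\in\operatorname{End}_R(M): f(M')\subset M'\},$$
so we may assume $S=T$. Choose an $R$-linear projection $e$ of $M$ onto $M'$, and put $e'=1-e$. Then $e'Te=0$, so $TeT=eT$ and $T=eT\oplus e'Te'$.

Lemma 2 applies to $e\in T$. Its triangle is split by $[e'T]$, because $e'Te'\cong T/eT$. Therefore
$$([eT],[e'T])\colon F(eTe)\oplus F(e'Te')\longrightarrow F(T)$$
is an isomorphism. On the two summands, the required equality reads
$$[eM]=[eM']+[eM''],\qquad [e'M]=[e'M']+[e'M''].$$
The first holds because $eM=eM'$ and $eM''=0$. The second holds because $e'M'=0$ and $e'M\cong e'M''$. ∎

## 3. Proof of Theorem 1

A $k[t]$-$R$-bimodule is a finitely generated projective right $R$-module $M$ with an endomorphism $f$, the action of $t$. Write
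$$[M,f]\colon F(k[t])\longrightarrow F(R)$$
for the induced morphism. Elements and matrices act by left multiplication.

**Step 1: a matrix identity.** For elements $r,s$ of any algebra $R$,
$$
\begin{pmatrix}1&0\\ s&1\end{pmatrix}
\begin{pmatrix}rs&r\\ 0&0\end{pmatrix}
=
\begin{pmatrix}0&r\\ 0&sr\end{pmatrix}
\begin{pmatrix}1&0\\ s&1\end{pmatrix}.
$$
The two upper triangular matrices are thus conjugate, and define isomorphic bimodule structures on $R^2$. Lemma 3 gives $[R,rs]+[R,0]=[R,0]+[R,sr]$, so
$$[R,rs]=[R,sr].\tag{1}$$

**Step 2: the weighted shift.** Let $V$ be the free $k[t]$-module with basis $v_0,v_1,v_2,\dots$. Define $k[t]$-linear operators $X,Y$ on $V$ by
$$Xv_i=v_{i+1},\qquad Yv_{i+1}=tv_i,\qquad Yv_0=0.$$
Let $e_{ij}$ be the matrix units, and put $e=e_{00}$. Then
$$YX=t,\qquad XY=t(1-e).\tag{2}$$

Let $I=\bigoplus_{i,j}k[t]e_{ij}$ be the set of matrices with finitely many nonzero entries. Let $P$ be the unital $k$-algebra of operators generated by $X$, $Y$ and $I$. Every row and column of $X$ and of $Y$ has at most one nonzero entry, so $I$ is an ideal of $P$. The relations among the matrix units give
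$$I=PeP,\qquad ePe=k[t]e\cong k[t],\qquad I=\bigoplus_{i\ge0}e_{ii}P,\qquad e_{ii}P\cong eP.$$

By (2), $X$ and $Y$ commute modulo $I$. Hence $x\mapsto X$, $y\mapsto Y$ defines a surjection $k[x,y]\to P/I$. It is also injective. If $\sum c_{pq}X^pY^q\in I$ with $c_{pq}\in k$, then for large $i$
$$0=\sum c_{pq}X^pY^qv_i=\sum c_{pq}\,t^qv_{i+p-q}.$$
The vectors $t^qv_{i+p-q}$ are distinct members of a $k$-basis of $V$, so all $c_{pq}$ vanish.

Thus $P/I\cong k[x,y]$. This is a free $k$-module, so $I$ is a $k$-linear summand of $P$. Lemma 2 gives a distinguished triangle
$$F(k[t])\xrightarrow{\ \iota\ }F(P)\longrightarrow F(k[x,y])\xrightarrow{\ \partial\ }\Sigma F(k[t]),\qquad \iota=[eP,t].\tag{3}$$

**Step 3: $\iota$ factors through $t=0$.** Decompose $P=eP\oplus(1-e)P$. By (2) and Lemma 3,
$$
\begin{aligned}
{}[P,YX]&=[eP,t]+[(1-e)P,t],\\
[P,XY]&=[eP,0]+[(1-e)P,t].
\end{aligned}
$$
The left sides are equal by (1). Hence $[eP,t]=[eP,0]$. In other words,
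$$\iota=\iota\circ\varepsilon,\tag{4}$$
where $\varepsilon$ is the composite $F(k[t])\to F(k)\to F(k[t])$ induced by $t\mapsto0$.

**Step 4: conclusion.** Triangle (3) gives an exact sequence
$$E_n^b(\mathcal A\otimes P)\longrightarrow E_n^b(\mathcal A[x,y])\xrightarrow{\ \partial\ }E_{n-1}^b(\mathcal A[t])\xrightarrow{\ \iota\ }E_{n-1}^b(\mathcal A\otimes P).$$
Suppose that $E_n^b(\mathcal A)\to E_n^b(\mathcal A[x,y])$ is surjective. Since $k\to k[x,y]$ factors through $P$, the first arrow is surjective. So $\iota$ is injective on $E_{n-1}^b(\mathcal A[t])$, and (4) shows that $\varepsilon$ is the identity of this group. Evaluation at $t=0$ is therefore a two-sided inverse of $E_{n-1}^b(\mathcal A)\to E_{n-1}^b(\mathcal A[t])$.

We have proved, for every dg category $\mathcal A$, that
$$E_n^b(\mathcal A)\xrightarrow{\ \sim\ }E_n^b(\mathcal A[x,y])
\quad\Longrightarrow\quad
E_{n-1}^b(\mathcal A)\xrightarrow{\ \sim\ }E_{n-1}^b(\mathcal A[t]).\tag{5}$$
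If $\mathcal A$ is $E_n^b$-regular, then every $\mathcal A[t_1,\dots,t_m]$ with $m\ge0$ satisfies the hypothesis of (5). Hence all the maps
$$E_{n-1}^b(\mathcal A)\to E_{n-1}^b(\mathcal A[t_1])\to E_{n-1}^b(\mathcal A[t_1,t_2])\to\cdots$$
are bijective, and $\mathcal A$ is $E_{n-1}^b$-regular. ∎

## 4. The underlying splitting

Evaluation at zero gives a splitting $E(\mathcal A[t])=E(\mathcal A)\oplus NE(\mathcal A)$ in $\mathcal T$. Doing this in two variables gives
$$E(\mathcal A[x,y])=E(\mathcal A)\oplus NE(\mathcal A)\oplus NE(\mathcal A)\oplus N^2E(\mathcal A).\tag{6}$$
Each of the first three summands comes from $E(\mathcal A[x])$ or $E(\mathcal A[y])$.

**Theorem 4.** *For every localizing invariant $E$ and every dg category $\mathcal A$, the object $\Sigma NE(\mathcal A)$ is a direct summand of $N^2E(\mathcal A)$.*

*Proof.* Let $\nu\colon NE(\mathcal A)\to F(k[t])$ be the inclusion. Since $\varepsilon\nu=0$, equation (4) gives $\iota\nu=0$. By triangle (3), there is a morphism $\lambda\colon\Sigma NE(\mathcal A)\to F(k[x,y])$ with $\partial\lambda=\Sigma\nu$.

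The inclusions of $k[x]$ and $k[y]$ into $k[x,y]$ lift to $P$, by $x\mapsto X$ and $y\mapsto Y$ respectively. So $\partial$ vanishes on the first three summands of (6). The split monomorphism $\Sigma\nu=\partial\lambda$ therefore factors through $N^2E(\mathcal A)$. This makes $\Sigma NE(\mathcal A)$ a retract of $N^2E(\mathcal A)$, and a retract in a triangulated category is a direct summand. ∎

In particular, $NE^b_{n-1}(\mathcal A)$ is always a direct summand of $N^2E^b_n(\mathcal A)$. Applying $\operatorname{Hom}_{\mathcal T}(-,\Sigma^nb)$ instead, for each $\mathcal A[t_1,\dots,t_m]$, gives the cohomological version of the regularity theorem stated in the introduction of [Ta].
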